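# A SHORT PROOF OF THE NONREDUCEDNESS OF HILBERT SCHEMES OF CURVES ON CONES

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification:* Primary 14C05. Secondary 14H10, 14J26.

## 1. INTRODUCTION

Let $C\subset\mathbb P^r$, $r=d-g$, be a smooth irreducible complex curve of genus $g$, embedded by the complete linear series of a line bundle $L$ of degree $d$. Let $X\subset\mathbb P^{r+1}$ be a cone over $C$, and let $\Gamma$ be a smooth curve cut on $X$ by a hypersurface of degree $n\ge4$. Ciliberto, Lopez and Miranda proved that, if $g=1,2$ and $d\ge 3g+7$, then $\Gamma$ lies on a single component of the Hilbert scheme, and that this component is nonreduced ([CLM, Theorem (4.11)]). This gave examples in $\mathbb P^{r+1}$, $r\ge9$, of the phenomenon found by Mumford ([M]) in $\mathbb P^3$. In this note we give a simpler proof of their theorem (see Theorem (4.2)).

As in [CLM], we show that $\Gamma$ has too many first order deformations, and that its actual deformations stay on cones. For the first point [CLM] uses the coranks of Gaussian maps and compares the first order deformations of $\Gamma$ with those of the singular surface $X$. We will see in section 2 that the Riemann–Roch theorem on $C$ is enough, once $N_\Gamma$ is pushed down by the projection from the vertex. This projection is a standard tool in later work on curves on cones ([CIK1], [FS]).

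The main difficulty is in the second point, where one has to recognize a surface as a cone. In [CLM] this is done by combining Pinkham's nonsmoothability theorem ([P]), a theorem of Horowitz ([Ho]) and an analysis of normal scrolls. One may instead combine Hartshorne's theorem on curves of high self-intersection ([H]) with C. Segre's theorem on scrolls, as in [CD, section 2]. The closest argument to ours is that of Ciliberto, Dedieu and Mendes Lopes ([CDM, sections 4 and 5]). They study $|K+H|$ and $|K+2H|$ on a desingularization, use the classification of surfaces to obtain a scroll, and then apply Segre's theorem.

In section 3 we bypass the scroll and find the vertex directly. The Hilbert function forces the desingularization to contract a curve, and a comparison of two Euler characteristics shows that the image of this curve is the vertex. None of the four theorems just named is used, nor is the classification of surfaces. The first step of our argument is the adjunction argument of [CDM]. The last is a numerical form of the drop in genus of hyperplane sections through a singular point, which appears for normal scrolls in [CLM, Claim (4.4)].

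In section 4 we deform the cone along with the curve and conclude. The idea of lifting the quadrics and their linear relations comes from [C], and is used in [CLM]; see also [CIK2]. We include the short proof.

Besides basic facts on curves, surfaces and Hilbert schemes, we use two standard theorems.

**(1.1)** (Green, [G, Theorem (4.a.1)]) *If $d\ge 2g+3$, then $C$ is projectively normal, its ideal is generated by quadrics, and the relations among a basis of these quadrics are generated by linear ones.*

**(1.2)** (Ramanujam, [R]; see [L, Theorem 4.3.1]) *If $D$ is a nef divisor with $D^2>0$ on a smooth complex projective surface $S$, then $H^1(K_S+D)=0$.*

## 2. HYPERSURFACE SECTIONS OF CONES AND THEIR NORMAL BUNDLE

From now on we assume
$$g\ge1,\qquad d\ge\max\{4g+5,\,10\},\qquad n\ge 4 .$$
For $g=1,2$ the condition on $d$ is exactly $d\ge3g+7$. Note that (1.1) applies and that $H^1(L^k)=0$ for $k\ge1$.

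Choose coordinates $x_0,\dots,x_r,z$ so that $\mathbb P^r=\{z=0\}$ and the vertex of $X$ is $P=(0:\dots:0:1)$. Set $R=\mathbb C[x_0,\dots,x_r,z]$. Then $I_X=I_CR$ and $R/I_X=B[z]$, where $B=\bigoplus_{k\ge0}H^0(L^k)$. Let $F$ be a form of degree $n$ such that $\Gamma=X\cap\{F=0\}$ is a smooth curve. We write $N_C$ and $N_\Gamma$ for the normal bundles of $C\subset\mathbb P^r$ and $\Gamma\subset\mathbb P^{r+1}$.

**Proposition (2.1).** *The following hold:*

(2.2) *$\Gamma$ is irreducible and projectively normal, of degree $nd$ and genus $p_n=ng+d\frac{n(n-1)}2-n+1$, and $I_\Gamma=(I_X,F)$;*

(2.3) $h^0(N_\Gamma)\ \ge\ \sum_{i=1}^n h^0(L^i)+h^0(N_C)+h^0(N_C(-1))$;

(2.4) *$H^1(N_C)=0$ and $h^0(N_C)=(r+1)d+(r-3)(1-g)$;*

(2.5) $h^0(N_C(-1))\ge 2d+(r-3)(1-g)$.

*Proof.* The tangent space to $X$ at $P$ has dimension $r+1>2$, so the smooth curve $\Gamma$ misses $P$. We may therefore take $F$ monic in $z$, and then $B[z]/(F)$ is free over $B$ with basis $1,z,\dots,z^{n-1}$. Thus projection from $P$ is a finite map $\pi:\Gamma\to C$ with
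$$\pi^*L=\mathcal O_\Gamma(1),\qquad \pi_*\mathcal O_\Gamma=\bigoplus_{i=0}^{n-1}L^{-i}.$$
It follows that $R/(I_X,F)\to\bigoplus_kH^0(\mathcal O_\Gamma(k))$ is an isomorphism and that $1-p_n=\sum_{i=0}^{n-1}\chi(L^{-i})$. This gives (2.2).

Since $X-\{P\}$ is the inverse image of $C$ under the smooth projection $\mathbb P^{r+1}-\{P\}\to\mathbb P^r$, its normal bundle is the pull-back of $N_C$. So we have an exact sequence
$$0\to\mathcal O_\Gamma(n)\to N_\Gamma\to\pi^*N_C\to0,$$
whose direct image on $C$ is
$$0\to\bigoplus_{i=1}^nL^i\to\pi_*N_\Gamma\to\bigoplus_{i=0}^{n-1}N_C(-i)\to0 .$$
The term on the left has no $H^1$, and (2.3) follows.

Finally, by the Euler sequence $N_C$ is a quotient of $L^{\oplus(r+1)}$, so $H^1(N_C)=0$. It has rank $r-1$ and degree $(r+1)d+2g-2$, and Riemann–Roch gives (2.4) and (2.5). ∎

## 3. SURFACES WITH A CURVE SECTION OF HIGH DEGREE

We now give the direct proof that the only surfaces extending $C$ are cones. For the statement compare [CD, section 2].

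**Proposition (3.1).** *Let $Y\subset\mathbb P^{r+1}$ be a reduced irreducible surface such that $Y\cap\mathbb P^r=C$ as schemes. Then $Y$ is a cone over $C$, with vertex outside $\mathbb P^r$.*

*Proof.* As $C$ is a smooth Cartier divisor, $Y$ is smooth along $C$. Let $\sigma:S\to Y$ be the minimal desingularization, $H=\sigma^*C\cong C$, $K=K_S$ and $q=h^1(\mathcal O_S)$. The divisor $H$ is nef, with $H^2=d$ and $K\cdot H=2g-2-d<0$. Hence $H^0(K)=0$ and $\chi(\mathcal O_S)=1-q$.

An irreducible curve $E$ with $H\cdot E=0$ is contracted by $\sigma$. It has $E^2<0$ and, by minimality, it is not a $(-1)$-curve. Therefore

(3.2) *$K\cdot E\ge0$ for every irreducible curve $E$ with $H\cdot E=0$.*

*Step 1: $\chi(K+H)\le0$ and $q>0$.* Noether's formula reads $K^2=10-8q-b_2(S)$, so
$$(K+H)^2=K^2+4g-4-d=-(d-4g-5)-8q-(b_2(S)-1)\le0 .$$
Equality would force $d=4g+5$ and $b_2(S)=1$. Then $K+H$ would be numerically trivial, giving $g=1$ and $d=9$, which is excluded. So $(K+H)^2<0$.

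If $K+H$ were linearly equivalent to an effective divisor, some component $E$ of that divisor would satisfy $(K+H)\cdot E<0$. Then $E^2<0$, so $K\cdot E\ge-1$ by adjunction. This forces $K\cdot E=-1$ and $H\cdot E=0$, against (3.2). Thus $h^0(K+H)=0$. Also $h^2(K+H)=h^0(-H)=0$, so Riemann–Roch gives
$$g-q=\chi(K+H)\le0 .$$
In particular $q\ge g>0$.

*Step 2: $\sigma$ contracts a curve.* For $k\ge1$ the sequence
$$0\to\mathcal O_S((k-1)H)\to\mathcal O_S(kH)\to L^k\to0$$
is exact on global sections, because $C$ is projectively normal. Since $h^0(L^k)=\chi(L^k)$, the number $h^0(kH)-\chi(kH)$ is the same for all $k\ge0$, and so it equals $q>0$. By Serre vanishing $H$ is not ample. Hence $\sigma$ is not finite, and it contracts a curve to a point $Q$. We have $Q\notin\mathbb P^r$, since $\sigma$ is an isomorphism over a neighborhood of $C$.

*Step 3: $Q$ is the vertex.* Pull back to $S$ the hyperplanes through $Q$. The fixed part $Z$ of this linear system is supported on $\sigma^{-1}(Q)$, and $Z\neq0$ by Step 2. Thus $H\cdot Z=0$, whence $Z^2<0$ by the index theorem and $K\cdot Z\ge0$ by (3.2). The moving part $D=H-Z$ is nef, and by Riemann–Roch and Step 1
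$$\chi(K+D)=\chi(K+H)+\tfrac12\,(Z^2-K\cdot Z)<0 .$$
So $H^1(K+D)\ne0$, and (1.2) yields $D^2=0$. The moving part defines the projection of $Y$ from $Q$ to $\mathbb P^r$, so the image of this projection is not a surface. Being irreducible and containing $C$, the image is $C$. Therefore $Y$ is the cone over $C$ with vertex $Q$. ∎

## 4. THE NONREDUCED COMPONENT

Denote by $H_{d,g,r}$ the Hilbert scheme of curves of degree $d$ and genus $g$ in $\mathbb P^r$. In it consider the open set of smooth irreducible nondegenerate curves, and let $W$ be its connected component containing $[C]$. The curves of $W$ are linearly normal by Riemann–Roch, so sections 2 and 3 apply to all of them. By (2.4), $W$ is smooth, hence irreducible, of dimension $h^0(N_C)$.

**Proposition (4.1).** *Let $\{\Gamma_t\}_{t\in T}$ be a flat family of curves in $\mathbb P^{r+1}$ over a smooth irreducible curve $T$, with $\Gamma_0=\Gamma$ for some point $0\in T$. For all $t$ in a Zariski neighborhood of $0$, the curve $\Gamma_t$ is cut by a hypersurface of degree $n$ on a cone over a curve of $W$, with vertex outside $\mathbb P^r$.*

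*Proof.* Let $A=\mathcal O_{T,0}$, with local parameter $u$, and put $R_A=R\otimes A$. Let $\mathcal J$ be the ideal sheaf of the family in $\mathbb P^{r+1}_A$, and $J=\bigoplus_k H^0(\mathcal J(k))\subset R_A$. Flatness gives an exact sequence
$$0\to\mathcal J\xrightarrow{\ u\ }\mathcal J\to\mathcal I_\Gamma\to0 .$$
By (2.2) we have $H^1(\mathcal I_\Gamma(k))=0$ for all $k$. So $H^1(\mathcal J(k))=0$ by Nakayama's lemma, and $J/uJ=I_\Gamma$.

Let $f_1,\dots,f_m$ be a basis of the quadrics in $I_C$. Lift the $f_i$ and $F$ to forms $\tilde f_i,\tilde F\in J$. By (1.1), (2.2) and Nakayama's lemma these forms generate $J$. Since $n\ge4$, the ideal $I=(\tilde f_1,\dots,\tilde f_m)$ satisfies $I_3=J_3$.

If $\sum\ell_if_i=0$ is a linear relation, then $\sum\ell_i\tilde f_i\in uJ_3=uI_3$. Hence there are linear forms $\ell_i'\in R_A$ with $\sum(\ell_i-u\ell_i')\tilde f_i=0$. By (1.1), it follows that every relation among the $f_i$ lifts to a relation among the $\tilde f_i$.

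This implies that $R_A/I$ is flat over $A$. Indeed, suppose $uG=\sum a_i\tilde f_i$. Modulo $u$ the $a_i$ give a relation among the $f_i$. Subtracting a lift of it, we may assume that every $a_i$ is divisible by $u$, and then $G\in I$. Setting $z=0$ in the lifted relations, we see in the same way that $R_A/(I,z)$ is flat over $A$.

After shrinking $T$, the forms $\tilde f_i$ therefore define a flat family of surfaces $X_t$ with $X_0=X$ and $\Gamma_t=X_t\cap\{\tilde F_t=0\}$. Moreover the curves $C_t=X_t\cap\mathbb P^r$ form a flat family with $C_0=C$, so we may assume $[C_t]\in W$.

Let $Y$ be a two-dimensional component of $X_t$, with its reduced structure. Then $Y\cap\mathbb P^r$ is a closed subscheme of positive dimension of the integral curve $C_t$, so it equals $C_t$. By Proposition (3.1), $Y$ is a cone over $C_t$. As $C_t$ and $C$ have the same Hilbert function, $Y$ has the Hilbert polynomial of $X$, which is also that of $X_t$. Hence $X_t=Y$. ∎

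We can now prove the theorem of [CLM].

**Theorem (4.2).** *Let $g\in\{1,2\}$, $d\ge3g+7$, $r=d-g$ and $n\ge4$. Let $C\subset\mathbb P^r$ be a smooth irreducible curve of genus $g$, embedded by a complete linear series of degree $d$, and let $\Gamma\subset\mathbb P^{r+1}$ be a smooth curve cut by a hypersurface of degree $n$ on a cone over $C$. Exactly one irreducible component $\mathcal V$ of $H_{nd,p_n,r+1}$ contains $[\Gamma]$. This component is generically nonreduced, and*
$$\dim\mathcal V=(r+1)(d+1)+(r-3+n)(1-g)+d\,\frac{n(n+1)}2 .$$

*Proof.* Let $\mathcal U$ be the variety of triples $(C',P',\Gamma')$, where $[C']\in W$, $P'\in\mathbb P^{r+1}-\mathbb P^r$, and $\Gamma'$ is a smooth section by a hypersurface of degree $n$ of the cone $X'$ over $C'$ with vertex $P'$. The forms of degree $n$ modulo $I_{X'}$ make up a vector space of dimension $1+\sum_{i=1}^nh^0(L^i)$. So $\mathcal U$ is open in a projective bundle over $W\times(\mathbb P^{r+1}-\mathbb P^r)$. In particular it is irreducible, and
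$$\dim\mathcal U=\sum_{i=1}^nh^0(L^i)+h^0(N_C)+r+1. \tag{4.3}$$

The natural morphism $\mathcal U\to H_{nd,p_n,r+1}$ is injective. In fact, by (1.1) and (2.2) the quadrics through $\Gamma'$ cut out $X'$, and $X'$ determines both its vertex and $C'=X'\cap\mathbb P^r$. Let $\mathcal V$ be the closure of the image. Then $\mathcal V$ is irreducible of dimension (4.3), which by (2.4) and Riemann–Roch is the number in the statement.

Suppose some component of the Hilbert scheme through $[\Gamma]$ is not contained in $\mathcal V$. Then there is a morphism from a smooth irreducible curve $T$ to that component, whose image contains $[\Gamma]$ and is not contained in $\mathcal V$. This contradicts Proposition (4.1), since smoothness of $\Gamma_t$ is an open condition. Hence $\mathcal V$ is a component, and it is the only one through $[\Gamma]$.

Finally, at every point of the image of $\mathcal U$, (2.3), (2.5) and (4.3) give
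$$h^0(N_{\Gamma'})-\dim\mathcal V\ \ge\ 2d+(r-3)(1-g)-(r+1)=\begin{cases}d&\text{if } g=1,\\ 6&\text{if } g=2.\end{cases}$$
So at a general point of $\mathcal V$ the tangent space to the Hilbert scheme has dimension larger than $\dim\mathcal V$. Therefore $\mathcal V$ is generically nonreduced. ∎

**(4.4)** *Remark.* The hypothesis $g\le2$ enters only in the last paragraph. The uniqueness of $\mathcal V$ and the formula for its dimension hold, with the same proof, for all $g\ge1$ and $d\ge\max\{4g+5,10\}$.
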